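# Contour calculus with one loop for each retarded set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Langreth rule of Danielewicz, extended to contours with a Matsubara branch by Hyrkäs, Karlsson and van Leeuwen, expresses any retarded composition of a contour integral through retarded compositions of its integrand. We give a short, self-contained proof of this rule for any number of external and internal arguments. Each retarded set is placed on its own loop of the contour. Making an argument retarded then means taking the difference between the two branches of that loop, and integrating an argument over the loop produces the same difference. The rule follows by multiplying out a product of sums. No shuffles of step functions, Jacobi identities or nested retarded compositions are needed, and the Matsubara branch requires no separate argument.

## 1. Introduction

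Perturbation theory for quantum systems out of equilibrium takes its simplest form on a time contour [1, 2], whereas calculations are carried out with functions of real time. For products and convolutions of two-point functions, the two descriptions are connected by the Langreth rules [3]. Vertex corrections and equations for many-particle functions call for a rule that allows any number of arguments.

Such a rule was found by Danielewicz [4] for the Keldysh contour. Hyrkäs, Karlsson and van Leeuwen [5] rederived it and included the Matsubara branch, which describes correlated initial states. Their most general formula, the last equation of Section 5 of [5], is the basis of their diagrammatic recipe. It is reproduced as Eq. (4) below.

The derivation in [5] has two combinatorial stages. In the first, products of step functions are expanded in shuffles, whose inverses are matched with the terms of a nested commutator (Section 4.2 and Appendices A and B there). This yields the components of the integral. In the second, the components are reassembled into retarded compositions, by means of nested retarded compositions and repeated use of the Jacobi identity (Appendices B–D). The second stage has an algebraic counterpart in axiomatic field theory, where a retarded argument is added by a derivation known as the Steinmann arrow; see [6] for a modern account.

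Our aim is to show that both stages can be avoided. We use two ideas from the literature. One is that loops can be added to the contour, a device that goes back to Langreth [3] and is used in [5] with one loop for each external argument. The other is that a retarded function is a signed sum over branch indices. This is familiar from the closed time path formalism [7], and has been carried over to contours with several folds [8, 9]. The step taken here is to use one loop for each *retarded set*, and to apply the signed sum to the integral as well as to its integrand. Retarded external arguments and integration variables are then subject to the same operation, and nothing has to be reassembled. We prove both ingredients below, so that no result of the cited papers is assumed.

Section 2 fixes the notation and states the rule. Section 3 establishes the two ingredients, and Section 4 combines them to complete the proof. Section 5 illustrates the method on products of functions, and Section 6 contains our conclusions.

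## 2. Theoretical Background

### 2.1. Keldysh Functions

Fix a time $T>t_0$ larger than all external real times. The Keldysh contour $\gamma$ is a loop made of a forward branch from $t_0$ to $T$, with points $t_-$, and a backward branch from $T$ to $t_0$, with points $t_+$. The extended contour $\gamma'$ continues along the Matsubara branch $z=t_0-\mathrm{i}t$, $0\le t\le 1$. The results will not depend on $T$, so they also hold in the limit $T\to\infty$.

Let $\mathcal N$ be a finite set of labels. A *Keldysh function* $\mathscr O(z_{\mathcal N})$ is specified by its *components* $O^{M(\mathcal M)w}(t_{\mathcal N})$. There is one component for every subset $\mathcal M\subseteq\mathcal N$ and every string $w$ that lists the remaining labels once each, and it is defined for all values of the times. Whenever the arguments on the horizontal branches are distinct contour points,

$$
\mathscr O(z_{\mathcal N})=O^{M(\mathcal M)\,w}(t_{\mathcal N}), \tag{1}
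$$

where $\mathcal M$ collects the labels on the Matsubara branch, and $w$ lists the others with the one furthest along the contour on the left.

The order within $\mathcal M$ can be read from the times and need not be recorded. These are the symmetrized components of [5], except that our superscripts contain labels instead of argument positions. As in [5], delta functions from time-local interactions are taken to have been integrated out or split off beforehand.

### 2.2. Retarded Compositions

Strings are multiplied by concatenation, and superscripts are extended linearly, so that $O^{[a,b]c}=O^{abc}-O^{bac}$. For a label $h$ and a set $\mathcal H$ of $m$ other labels, define

$$
R(h,\mathcal H)=\sum_{(a_1,\dots,a_m)}\Theta_{h a_1\cdots a_m}\,[\cdots[[h,a_1],a_2],\dots,a_m]. \tag{2}
$$

The sum runs over the orderings of $\mathcal H$. The step function $\Theta_{ha_1\cdots a_m}$ equals one if $t_h>t_{a_1}>\dots>t_{a_m}$ and zero otherwise, and $R(h,\emptyset)=h$. We call $\{h\}\cup\mathcal H$ a *retarded set*, with *top argument* $h$. A *retarded composition* is a combination of components of the form $O^{M(\mathcal H_0)R(h_1,\mathcal H_1)\cdots R(h_n,\mathcal H_n)}$.

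For a two-point function $\mathscr A(z_a,z_b)$ the customary names are

$$
\begin{gathered}
A^>=A^{ab},\qquad A^<=A^{ba},\qquad A^R=A^{R(a,b)},\qquad A^A=A^{R(b,a)},\\
A^\rceil=A^{M(b)a},\qquad A^\lceil=A^{M(a)b}.
\end{gathered}
$$

### 2.3. The Generalized Langreth Rule

Divide $\mathcal N$ into external labels $\mathcal E$ and internal labels $\mathcal I$, and consider

$$
\mathscr O(z_{\mathcal E})=\int_{\gamma'}\mathrm dz_{\mathcal I}\,\bar{\mathscr O}(z_{\mathcal N}). \tag{3}
$$

Here $\bar{\mathscr O}$ is any Keldysh function whose components are absolutely integrable over bounded ranges of the internal times. This ensures that the integrals exist and can be done in any order.

The rule to be proved is the following. *The integral $\mathscr O$ is a Keldysh function with components such that, for every $n\ge0$ and every division of $\mathcal E$ into labels $h_1,\dots,h_n$ and possibly empty sets $\mathcal H_0,\dots,\mathcal H_n$,*

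$$
\boxed{
\begin{aligned}
&O^{M(\mathcal H_0)R(h_1,\mathcal H_1)\cdots R(h_n,\mathcal H_n)}(t_{\mathcal E})\\
&\quad=\sum_{\mathcal I_0,\dots,\mathcal I_n}\int\mathrm dt_{\mathcal I}\;
\bar O^{M(\mathcal H_0\cup\mathcal I_0)R(h_1,\mathcal H_1\cup\mathcal I_1)\cdots R(h_n,\mathcal H_n\cup\mathcal I_n)}(t_{\mathcal N}).
\end{aligned}} \tag{4}
$$

*The sum runs over all ways of distributing $\mathcal I$ among disjoint, possibly empty sets $\mathcal I_0,\dots,\mathcal I_n$. The integral over $t_x$ means $-\mathrm i\int_0^1\mathrm dt_x$ for $x\in\mathcal I_0$, and $\int_{t_0}^{\infty}\mathrm dt_x$ otherwise. On the Keldysh contour the same formula holds with $\mathcal H_0=\mathcal I_0=\emptyset$.*

Because of the step functions in Eq. (2), the upper limit $\infty$ may be replaced by $T$.

A single loop does not realize every string at given times. For example, the order $abc$ cannot occur when $t_b$ is smaller than both $t_a$ and $t_c$. As in [5], such components of $\mathscr O$ will be fixed by adding loops. The case $\mathcal H_1=\dots=\mathcal H_n=\emptyset$ of Eq. (4) gives every component explicitly, and shows that our components agree with those of [5].

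## 3. Keldysh Functions on Several Loops

### 3.1. Adding Loops to the Contour

Let $\gamma_1,\dots,\gamma_n$ be copies of the loop $\gamma$, and write $\gamma_0$ for the Matsubara branch. The contour $\Gamma_n$ runs through them in the order

$$
\Gamma_n:\qquad \gamma_n\ \to\ \cdots\ \to\ \gamma_1\ \to\ \gamma_0 ,
$$

so that $\Gamma_1=\gamma'$. Points on different branches are regarded as distinct. Equation (1) defines a Keldysh function on every $\Gamma_n$ from the same components. We now show that the components of an integral do not depend on $n$.

Consider first a single integration variable $z_x$. Let the other arguments have Matsubara set $\mathcal M$ and string $a_1\cdots a_r$. Put $s_j=t_{a_j}$ and $s_0=s_{r+1}=t_0$. The points $z_{a_1},\dots,z_{a_r}$ cut the horizontal part of $\Gamma_n$ into $r+1$ arcs. Along arc $j$, where $0\le j\le r$, the real time goes from $s_{j+1}$ to $s_j$, possibly turning several times on the way.

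On each arc the integrand is one fixed component, which depends on $z_x$ only through $t_x$. Its integral is therefore the difference of a primitive at the two ends, however often the arc turns. (For one loop this observation appears in Section 3 of [5].) Hence

$$
\int_{\Gamma_n}\mathrm dz_x\,\bar{\mathscr O}
=-\mathrm i\int_0^1\mathrm dt_x\,\bar O^{M(\mathcal M\cup\{x\})\,a_1\cdots a_r}
+\sum_{j=0}^{r}\int_{s_{j+1}}^{s_j}\mathrm dt_x\,\bar O^{M(\mathcal M)\,a_1\cdots a_j\,x\,a_{j+1}\cdots a_r}. \tag{5}
$$

The right-hand side depends only on $\mathcal M$, the string and the times. It makes sense for all values of the times, and contains neither $n$ nor $T$. We take it as the component of the integral with superscript $M(\mathcal M)\,a_1\cdots a_r$.

By Fubini's theorem this step can be repeated for each internal variable. We obtain a single family of components $O^{M(\mathcal M)w}$ whose Keldysh function satisfies

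$$
\mathscr O(z_{\mathcal E})=\int_{\Gamma_n}\mathrm dz_{\mathcal I}\,\bar{\mathscr O}(z_{\mathcal N})\qquad\text{on every }\Gamma_n . \tag{6}
$$

For $n=1$ this is Eq. (3). The case $n=0$ is included, since then $r=0$ and the sum in Eq. (5) vanishes.

### 3.2. A Single Retarded Set

For an argument on a loop, define the *branch difference*

$$
\Delta_a f=f\big|_{z_a=t_{a-}}-f\big|_{z_a=t_{a+}},
\qquad\qquad
\Delta_{\mathcal H}=\prod_{a\in\mathcal H}\Delta_a .
$$

Differences in distinct arguments commute.

As an example, take $\mathscr A(z_a,z_b)$ with both arguments on one loop. If $t_b<t_a$, then $\Delta_b\mathscr A=A^{ab}-A^{ba}$. If $t_b>t_a$, both positions of $z_b$ give the same contour order and the difference is zero. Thus $\Delta_b\mathscr A=A^R$, whichever branch $z_a$ is on.

In general, place the labels $\{h\}\cup\mathcal H$ on one loop at distinct real times, and let $w$ be their string, viewed as a function of their branches. Name the labels $b_0,\dots,b_m$ so that $t_{b_0}>\dots>t_{b_m}$. The contour passes $b_j$ before all of $b_0,\dots,b_{j-1}$ if $b_j$ is on the forward branch, and after all of them if it is on the backward branch. The string $w$ is therefore built by starting from $X=b_0$ and performing, for $j=1,\dots,m$, the steps

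$$
X\mapsto Xb_j\quad\text{(forward)},\qquad\qquad X\mapsto b_jX\quad\text{(backward)}.
$$

There are two cases.

(i) If $b_0\ne h$, then $\Delta_{\mathcal H}$ contains $\Delta_{b_0}$. Since $w$ does not depend on the branch of $b_0$, we get $\Delta_{\mathcal H}w=0$. This is the largest-time cancellation of Veltman [10]. All step functions in Eq. (2) vanish as well.

(ii) If $b_0=h$, then $\Delta_{b_j}$ turns step $j$ into $X\mapsto[X,b_j]$. Hence $\Delta_{\mathcal H}w=[\cdots[h,b_1],\dots,b_m]$, which is the only surviving term of Eq. (2).

In both cases

$$
\Delta_{\mathcal H}\,w=R(h,\mathcal H). \tag{7}
$$

### 3.3. Several Retarded Sets

On $\Gamma_n$ we write $\Delta^k_a$ for the branch difference on the loop $\gamma_k$, $1\le k\le n$. We let $\Delta^0_a$ denote evaluation at $z_a=t_0-\mathrm it_a$, and put $\Delta^k_{\mathcal H}=\prod_{a\in\mathcal H}\Delta^k_a$. From now on each top argument $z_{h_k}$ is held at time $t_{h_k}$ on the forward branch of $\gamma_k$.

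Place $\mathcal H_k$ on $\gamma_k$ for $k=0,\dots,n$. The superscript in Eq. (1) is then $M(\mathcal H_0)\,w_1\cdots w_n$, where $w_k$ is the string of the labels on $\gamma_k$. Each $w_k$ depends only on the branches of its own labels, so Eq. (7) applies factor by factor:

$$
\Delta^0_{\mathcal H_0}\Delta^1_{\mathcal H_1}\cdots\Delta^n_{\mathcal H_n}\,\mathscr O
=O^{M(\mathcal H_0)R(h_1,\mathcal H_1)\cdots R(h_n,\mathcal H_n)} . \tag{8}
$$

This holds for any Keldysh function, provided that the times within each retarded set are distinct.

## 4. Integrals over the Extended Contour

### 4.1. A Single Internal Argument

The two branches of a loop cover the same time interval in opposite directions. By the definition of a contour integral, therefore,

$$
\int_{\Gamma_n}\mathrm dz_x\,f=\sum_{k=0}^n\int\mathrm dt_x\,\Delta^k_xf , \tag{9}
$$

where the integral on the right means $-\mathrm i\int_0^1\mathrm dt_x$ for $k=0$ and $\int_{t_0}^T\mathrm dt_x$ otherwise.

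As an example, consider the convolution $\mathscr D(z_a,z_b)=\int_{\gamma'}\mathrm dz_c\,\mathscr A(z_a,z_c)\mathscr B(z_c,z_b)$. To obtain $D^>$ we put $a$ on $\gamma_1$ and $b$ on $\gamma_2$. When $c$ is on $\gamma_1$, the factor $\mathscr B$ equals $B^>$ and the difference acts on $\mathscr A$ alone. When $c$ is on $\gamma_2$, the roles are reversed. The terms $k=0,1,2$ of Eq. (9) give the familiar rule

$$
D^>=\int A^\rceil B^\lceil+\int A^RB^>+\int A^>B^A .
$$

### 4.2. The General Case

If two external times within one retarded set coincide, both sides of Eq. (4) vanish by Eq. (2). We may thus assume that such times are distinct. Coincidences involving an internal time have measure zero and can be ignored.

Apply Eq. (9) to each internal variable in Eq. (6) and multiply out. A term of the result is a choice of $k$ for every $x\in\mathcal I$, that is, a distribution of $\mathcal I$ among sets $\mathcal I_0,\dots,\mathcal I_n$. Using Eq. (8) first for $\mathscr O$ and then for $\bar{\mathscr O}$, we find

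$$
\begin{aligned}
O^{M(\mathcal H_0)R(h_1,\mathcal H_1)\cdots R(h_n,\mathcal H_n)}
&=\Big(\prod_{k=0}^n\Delta^k_{\mathcal H_k}\Big)\int_{\Gamma_n}\mathrm dz_{\mathcal I}\,\bar{\mathscr O}\\
&=\sum_{\mathcal I_0,\dots,\mathcal I_n}\int\mathrm dt_{\mathcal I}\,\Big(\prod_{k=0}^n\Delta^k_{\mathcal H_k\cup\mathcal I_k}\Big)\bar{\mathscr O}\\
&=\sum_{\mathcal I_0,\dots,\mathcal I_n}\int\mathrm dt_{\mathcal I}\;\bar O^{M(\mathcal H_0\cup\mathcal I_0)R(h_1,\mathcal H_1\cup\mathcal I_1)\cdots R(h_n,\mathcal H_n\cup\mathcal I_n)} .
\end{aligned}
$$

This is Eq. (4). For the Keldysh contour one omits $\gamma_0$, and with it the first term of Eq. (5) and every occurrence of $k=0$. The proof is complete.

## 5. Application to Products

In applications the integrand is a product of sub-functions. Its component for a given string is the product of the components for the strings induced on each factor, so that it remains a product on every $\Gamma_n$. The terms of Eq. (4) can then be evaluated directly from Eq. (8). We illustrate this with two further results of [5], which play no part in the proof above.

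### 5.1. Disconnected Retarded Sets

Suppose that a retarded set $\{h\}\cup\mathcal H$ is disconnected. This means that there is a non-empty $\mathcal C\subseteq\mathcal H$ such that no sub-function contains both a label of $\mathcal C$ and a label from the rest of the retarded set.

As before, we may take the times in the set to be distinct. Let $x$ be the label of $\mathcal C$ with the largest time. Moving $z_x$ to the other branch of its loop changes its order only relative to labels on that loop with larger times. These lie outside $\mathcal C$, and so share no sub-function with $x$. Hence $\Delta_x$ annihilates the product, and by Eq. (8) the whole composition is zero.

### 5.2. The Triangle

The double-triangle and vertex rules of [5] make use of the composition $R(a,\{b,c\})$ of a scalar product $\mathscr A(z_a,z_b)\mathscr B(z_a,z_c)\mathscr C(z_b,z_c)$. On one loop, a two-point function depends only on the branch of the argument with the smaller time. Applying $\Delta_b\Delta_c$ therefore gives

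$$
\begin{aligned}
(A^>-A^<)(B^>C^>-B^<C^<)&=A^R\,(B^>C^R+B^RC^<) &&\text{for } t_a>t_b>t_c,\\
(B^>-B^<)(A^>C^<-A^<C^>)&=B^R\,(A^<C^A+A^RC^<) &&\text{for } t_a>t_c>t_b,
\end{aligned}
$$

and zero if $t_a$ is not the largest time. For distinct times these cases combine to

$$
[\mathscr A\mathscr B\mathscr C]^{R(a,\{b,c\})}=A^RB^>C^R+A^<B^RC^A+A^RB^RC^< ,
$$

in agreement with Table 2 of [5].

## 6. Conclusions

We have proved the generalized Langreth rule for arbitrary retarded compositions, on both the Keldysh contour and the extended contour. The proof rests on two elementary facts: the components of an integral do not depend on the number of loops, and a retarded composition is a product of branch differences. A contour integral consists of the same differences. This explains why the internal arguments enter the rule simply by joining the existing sets, $\mathcal H_k\to\mathcal H_k\cup\mathcal I_k$. In the diagrammatic recipe of [5], each encircled retarded set can accordingly be read as the set of vertices lying on one loop.
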